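\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Free}{Free}

\title{Are Two Colors Easier Than One?\\ \large A Borel Brooks Theorem for Multicolorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brooks's theorem fails for Borel colorings, even on forests. We show that its bound is restored as soon as each vertex must receive more than one color. For all $d\ge 3$ and $k\ge 2$, every Borel graph of maximum degree at most $d$ with no clique on $d$ vertices has a Borel $k$-fold coloring with $dk$ colors. It is enough that the vertices lying in no such clique come within a bounded distance of every vertex. In particular, every Borel $3$-regular forest has a Borel homomorphism to the Kneser graph $K(6,2)$, which answers a question of Weilacher. The hypothesis on cliques cannot be dropped, and for $k=2$ the number of colors is optimal for every $d$. On finite graphs, the proof gives a deterministic distributed algorithm that runs in $O(\log^* n)$ rounds.
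\end{abstract}

\section{Introduction}

By the classical theorem of Brooks \cite{Brooks}, a graph of maximum degree $d\ge3$ can be colored with $d$ colors unless it contains the complete graph $K_{d+1}$. The theorem saves one color over the greedy procedure, and this saving is lost under two natural constraints. The first is definability: Marks \cite{Marks} constructed $d$-regular Borel forests with no Borel $d$-coloring. The second is locality: for fixed $d$, the vertices of an $n$-vertex network can find a $(d+1)$-coloring in $O(\log^*n)$ rounds of communication, but a deterministic $d$-coloring takes $\Omega(\log n)$ rounds, even on trees \cite{Linial,CKP}.

In this paper, we ask what happens when each vertex must receive $k$ colors, with disjoint sets on adjacent vertices. Brooks's bound then reads $dk$. It is known that $dk+1$ colors suffice under both constraints \cite{BEP,Weilacher}. The difficulty again lies in the last color. The smallest case was left open by Weilacher \cite[Question~7]{Weilacher}: can the vertices of every Borel $3$-regular forest be assigned pairs from six colors in a Borel way? Doubling a Borel $3$-coloring would do it, but by Marks's theorem there may be none to double. We show that the answer is yes, and that the same holds for all degrees, for all $k\ge2$, and far beyond forests.

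To see why two colors per vertex might be easier than one, take a $3$-regular tree and split the six colors into three reds and three blues. With the reds we can color every vertex outside a set $B$, provided that every vertex is close to $B$. We work inward toward $B$, so that each vertex has an uncolored neighbor when its turn comes. A vertex $b\in B$ is now owed a color. We can repay it in blue: if its three neighbors are given the same blue in advance, then $b$ can take the other two.

The blue coloring leaves its own set $A$ unpaid, and these debts must be repaid in red. Each repayment fixes some colors in advance, and so blocks some of the routes along which we work inward. We therefore need two sparse sets such that $B$ can be reached while avoiding the neighborhood of $A$, and $A$ can be reached while avoiding the neighborhood of $B$. The main step of the paper is to construct such sets.

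\subsection{Outline}

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:main} states the main theorem. Section~\ref{sec:exchange} breaks it into two propositions, one that produces a coloring with prescribed surpluses and deficits, and one that matches the deficits of each palette with the surpluses of another. Section~\ref{sec:sharp} gives lower bounds. Related work is discussed in Section~\ref{sec:lit}, and the proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and Multicolorings}

Throughout, $d\ge3$ and $G$ is a simple graph of maximum degree at most $d$. We identify a set of vertices with the subgraph it induces. For an induced subgraph $F$, we write $\dist_F$ for distance in $F$, and $\Ball_F(v,\rho)$ for the set of vertices within $F$-distance $\rho$ of $v$. The open and closed neighborhoods $N(\cdot)$ and $N[\cdot]$ are always taken in $G$. A set is \emph{$\rho$-separated in $F$} if its distinct members are at $F$-distance greater than $\rho$.

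An \emph{$(m:k)$-coloring} assigns to each vertex a $k$-element subset of $[m]=\{1,\dots,m\}$, so that adjacent vertices receive disjoint sets. Equivalently, it is a homomorphism to the Kneser graph $K(m,k)$. A \emph{Borel graph} has a standard Borel space of vertices and a Borel set of edges. For such a graph, $\chi_B^k(G)$ denotes the least $m$ for which there is a Borel $(m:k)$-coloring.

\subsection{Gallai Trees}

A \emph{Gallai tree} is a finite connected graph each of whose blocks is a complete graph or an odd cycle. Every connected induced subgraph of a Gallai tree is again a Gallai tree. We use the list version of Brooks's theorem.

\begin{fact}[Borodin \cite{Borodin}; Erd\H{o}s, Rubin and Taylor \cite{ERT}]\label{fact:list}
Let $K$ be a finite connected graph in which each vertex $v$ has a list of at least $\deg_K(v)$ colors. If some list has more than $\deg_K(v)$ colors, or if $K$ is not a Gallai tree, then $K$ has a proper coloring from the lists.
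\end{fact}

\subsection{Local Constructions}\label{sec:local}

An \emph{$R$-labeling} of $G$ is a map from the vertices to a finite set $[\Lambda]$ that gives different labels to distinct vertices at distance at most $R$. Given such a labeling, we call a set or a function on the vertices \emph{local} if it is produced by a rule that examines only a labeled ball around each vertex. The radius of the ball may depend on $\Lambda$ and on our numerical parameters, but not on $G$. A bounded number of local steps compose to a local step. We need two kinds.

\begin{enumerate}[label=\textbf{L\arabic*.},ref=L\arabic*]
\item\label{L1} Let $X\subseteq F$ be local sets and let $\rho\le R$. Then there is a local subset of $X$ that is maximal among those $\rho$-separated in $F$. Indeed, go through the labels in increasing order, and accept a vertex of $X$ if no vertex accepted earlier is within $F$-distance $\rho$. Vertices with the same label never conflict.
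\item\label{L2} A choice among finitely many configurations inside a ball of radius at most $R/2$ can be made locally. The labels in the ball are distinct, so we may take the lexicographically first configuration.
\end{enumerate}

A Borel graph of bounded degree has a Borel $R$-labeling for every $R$, since its $R$-th power has finite Borel chromatic number \cite{KST}. Anything local in that labeling is Borel. On an $n$-vertex graph, an $R$-labeling with $\Lambda$ bounded in terms of $d$ and $R$ can be computed in $O(\log^*n)$ rounds of the deterministic LOCAL model \cite{Linial}.\footnote{In this model, vertices have distinct identifiers of $O(\log n)$ bits and exchange messages with their neighbors in synchronous rounds.} Anything local then takes a constant number of further rounds. One local construction therefore serves both settings.

\section{Brooks's Bound for Multicolorings}\label{sec:main}

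Call a vertex \emph{free} if it lies in no clique on $d$ vertices.

\begin{theorem}\label{thm:main}
Let $d\ge3$, $k\ge2$ and $h\ge0$. Let $G$ be a graph of maximum degree at most $d$ in which every vertex is within distance $h$ of a free vertex.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is Borel, then it has a Borel $(dk:k)$-coloring.
\item If $G$ has $n$ vertices, then a $(dk:k)$-coloring can be computed in $O(\log^*n)$ rounds of the deterministic LOCAL model. The implied constant depends only on $d$, $k$ and $h$.
\end{enumerate}
\end{theorem}

Taking $h=0$ gives the following.

\begin{corollary}\label{cor:main}
If $G$ is a $K_d$-free Borel graph of maximum degree at most $d$, then $\chi_B^k(G)\le dk$ for every $k\ge2$. In particular, every triangle-free Borel graph of maximum degree at most $3$, and so every Borel $3$-regular forest, has a Borel homomorphism to $K(6,2)$.
\end{corollary}

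\section{Exchange Between Palettes}\label{sec:exchange}

In this section, $G$ satisfies the hypothesis of Theorem~\ref{thm:main}. Then $G$ contains no $K_{d+1}$, since such a clique would be a component without free vertices.

\subsection{Surpluses and Deficits}

We first name the places where Fact~\ref{fact:list} gives no help.

\begin{definition}
Let $F$ be an induced subgraph of $G$. A vertex $v\in F$ is \textbf{$\rho$-rigid in $F$} if $\Ball_F(v,\rho)$ is a Gallai tree and all of its vertices have degree exactly $d$ in $G$.
\end{definition}

With a single palette of $d$ colors, we wish to give two colors to each vertex of a set $S$, while allowing the vertices of a set $T$ to go without. Call the pair $(S,T)$ \emph{$\ell$-admissible} if the following conditions hold.

\begin{enumerate}[label=\textbf{A\arabic*.},ref=A\arabic*]
\item\label{A1} \textsc{Room.} The set $S$ consists of free vertices and is $3$-separated in $G$, and $T\cap N[S]=\varnothing$.
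\item\label{A2} \textsc{Access.} In the graph $H=G-N[S]$, every vertex that is $\ell$-rigid in $H$ is within $H$-distance $\ell$ of $T$.
\end{enumerate}

Condition \ref{A1} lets us color the neighborhoods of $S$ in advance. Condition \ref{A2} says that doing so cuts no rigid vertex off from $T$.

\begin{proposition}\label{prop:palette}
Let $(S,T)$ be an $\ell$-admissible pair of local sets, and let $R\ge2\ell+1$. Then there is a local assignment $c$ of subsets of $[d]$ to the vertices of $G$ such that
\begin{enumerate}[label=(\roman*)]
\item adjacent vertices receive disjoint sets,
\item $|c(v)|\ge1$ for all $v\notin T$, and
\item $|c(v)|=2$ for all $v\in S$.
\end{enumerate}
\end{proposition}

\subsection{Balancing the Palettes}

The next proposition supplies sets that are admissible in both directions.

\begin{proposition}\label{prop:sets}
Let $r=4d^2+2h$, $\ell=24rk$ and $R=2\ell+1$. There are pairwise disjoint local sets $A,B_1,\dots,B_{k-1}$ such that, with $B=B_1\cup\dots\cup B_{k-1}$, each of the $k$ pairs
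\[
(A,B_1),\ \dots,\ (A,B_{k-1}),\ (B,A)
\]
is $\ell$-admissible.
\end{proposition}

The two sides are built differently. We choose $A$ first, and we choose $B$ to be widely separated in the metric of $G-N[A]$. Two members of $B$ may then be close in $G$, but only by way of $N[A]$. Thus a vertex walking away from one member of $B$ reaches $A$ before another member of $B$ can block it.

\section{Sharpness}\label{sec:sharp}

Marks's method gives the following lower bound.

\begin{proposition}\label{prop:lower}
Let $2\le\omega\le d+1$. There is a $d$-regular Borel graph $G$ with clique number $\omega$, which is a forest when $\omega=2$, such that for all $k\ge1$,
\[
\chi_B^k(G)\ \ge\ k\omega+d+1-\omega .
\]
\end{proposition}

For $k=1$ the bound is $d+1$, so Theorem~\ref{thm:main} needs $k\ge2$. For $\omega=d$ the bound is $dk+1$, so excluding only $K_{d+1}$ is not enough for any $k$. For $\omega=d-1$ and $k=2$, the bound meets Corollary~\ref{cor:main}.

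\begin{corollary}
For every $d\ge3$, the largest value of $\chi_B^2$ on $K_d$-free Borel graphs of maximum degree at most $d$ is exactly $2d$. Its largest value on Borel $3$-regular forests is exactly $6$.
\end{corollary}

\section{Literature}\label{sec:lit}

Kechris, Solecki and Todorcevic \cite{KST} proved the Borel bound $d+1$ for ordinary colorings, and Marks \cite{Marks} showed that it is attained by forests. Conley, Marks and Tucker-Drob \cite{CMT} recovered Brooks's theorem for measurable and Baire measurable colorings. They also obtained Borel $d$-colorings when every component has a block that is neither complete nor an odd cycle, a condition that no forest meets. The passage from distributed algorithms to Borel colorings was developed by Bernshteyn \cite{Bernshteyn}.

The closest results to ours are those of Weilacher \cite{Weilacher} and of Bousquet, Esperet and Pirot \cite{BEP}. Weilacher shows that Borel $d$-regular forests have Borel $(dk+1:k)$-colorings, and that Borel $3$-regular forests have Borel $(3k:k)$-colorings once $k$ is large enough. His Question~7 asks about $k=2$. Bousquet, Esperet and Pirot compute $(dk+1:k)$-colorings of $K_{d+1}$-free graphs in $O(\log^*n)$ rounds, for fixed $d$ and $k$. They also show that reaching the ratio $d$ on this class takes $\Omega(\log n)$ deterministic rounds. By Theorem~\ref{thm:main}, any such lower bound must use graphs in which arbitrarily large balls are covered by copies of $K_d$.

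Several of our ingredients are known. The use of $k$ separate palettes, each failing on its own sparse set, is from \cite{BEP}, where the failures are repaired with one extra color. Saving a color at a vertex by coloring its neighbors alike is the device in Lov\'asz's proof of Brooks's theorem \cite{Lovasz}. Coloring inward toward subgraphs covered by Fact~\ref{fact:list}, and the expansion of graphs that lack such subgraphs, are standard in distributed coloring; see Ghaffari, Hirvonen, Kuhn and Maus \cite{GHKM}. Lemma~\ref{lem:boundary} below is a crude relative of Gallai's bound on the number of edges in a Gallai tree \cite{Gallai}, and Proposition~\ref{prop:lower} is a direct application of Marks's theorem on free products. What is new is the repayment of each palette's failures from another palette, together with the construction in Proposition~\ref{prop:sets} that makes it possible.

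\section{Concluding Comments}

We have shown that the obstruction to a Borel Brooks theorem on forests, and on all $K_d$-free graphs, is peculiar to $k=1$. Two questions remain open.

First, in a $(dk:k)$-coloring each color appears on every copy of $K_d$. A Borel coloring of this kind therefore requires a Borel independent set that meets every $K_d$. We do not know whether this condition is sufficient for $K_{d+1}$-free graphs when $k\ge2$.

Second, for $k=2$ the lower bound in Proposition~\ref{prop:lower} is $d+\omega+1$. This is also the upper bound that Reed's conjecture \cite{Reed} predicts for finite graphs, when it is applied after replacing every vertex by an edge. We have shown that it is the correct Borel bound at $\omega=d-1$. We do not know the answer for smaller $\omega$. In particular, for $d\ge4$ the largest value of $\chi_B^2$ on $d$-regular forests is only shown here to lie between $d+3$ and $2d$.

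\section{Proofs}\label{sec:proofs}

Until the proof of Proposition~\ref{prop:lower}, the graph $G$ satisfies the hypothesis of Theorem~\ref{thm:main}.

\subsection{Lemmas}

Both lemmas rest on the following observation.
\begin{equation}\label{eq:block}\tag{$\ast$}
\parbox{0.82\textwidth}{If $K\subseteq G$ is a Gallai tree and $x\in K$ is not a cut vertex of $K$, then $x$ has fewer than $d$ neighbors in $K$.}
\end{equation}
Indeed, all edges of $K$ at $x$ lie in one block. That block is a cycle, in which case $x$ has $2<d$ neighbors in it, or it is a clique on at most $d$ vertices.

\begin{lemma}\label{lem:outward}
Let $v$ be $\rho$-rigid in $F$. Let $x\in F$ satisfy $N(x)\subseteq F$ and $\dist_F(v,x)=j$, where $1\le j\le\rho$. Then $x$ has a neighbor at $F$-distance $j+1$ from $v$.
\end{lemma}

\begin{proof}
Otherwise all $d$ neighbors of $x$ lie in $K=\Ball_F(v,j)$, which is a Gallai tree. Every vertex of $K$ other than $x$ is joined to $v$ by a shortest path in $F$, and this path stays in $K$ and avoids $x$. So $x$ is not a cut vertex of $K$, contradicting \eqref{eq:block}.
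\end{proof}

\begin{lemma}\label{lem:boundary}
Let $K\subseteq G$ be a Gallai tree all of whose vertices have degree $d$ in $G$. Then at least $|K|/4$ edges of $G$ leave $K$.
\end{lemma}

\begin{proof}
Let $t$ be the number of vertices of $K$ with fewer than $d$ neighbors in $K$. It suffices to show that $|K|\le4t$, and we may assume $|K|\ge2$. Form the tree whose nodes are the vertices and the blocks of $K$, with each block joined to the vertices it contains. Its leaves are the vertices that are not cut vertices, so by \eqref{eq:block} it has at most $t$ leaves.

Call a node \emph{branching} if its degree in this tree is at least $3$. In a tree with at least two nodes, the sum of $\deg-2$ over the branching nodes is the number of leaves minus $2$. Since $\deg\le3(\deg-2)$ at a branching node, at most $3t$ tree edges meet branching nodes.

A vertex with $d\ge3$ neighbors in $K$ lies in at least three blocks, or in a block with at least three vertices. Either way, it is an end of one of these tree edges. Each tree edge has just one end that is a vertex of $K$. Hence $|K|-t\le3t$.
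\end{proof}

\subsection{Proofs of the Results}

\begin{proof}[Proof of Proposition~\ref{prop:palette}]
We first claim that the neighborhood of a free vertex $s$ can be properly colored with $d-2$ colors. Add isolated vertices, if necessary, so that $N(s)$ has exactly $d$ vertices. This graph contains no $K_{d-1}$, so no single vertex meets all of its non-edges. The non-edges therefore include two disjoint pairs or the three pairs of a triple. Give one color to each of the two pairs, or one color to the triple, and give every other vertex its own color. This uses $d-2$ colors.

For each $s\in S$, color $N(s)$ from $[d-2]$ and set $c(s)=\{d-1,d\}$. By \ref{A1}, the sets $N[s]$ are pairwise disjoint and have no edges between them, so there are no conflicts.

Let $H=G-N[S]$. Give each $v\in H$ the list $L(v)$ of colors in $[d]$ not yet used on its neighbors. If $v\in T$, add a dummy color $0$ to the list. Then
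\[
|L(v)|\ \ge\ d-\bigl(\deg_G(v)-\deg_H(v)\bigr)\ \ge\ \deg_H(v),
\]
and $|L(v)|>\deg_H(v)$ whenever $v\in T$ or $\deg_G(v)<d$.

Let $Z$ be a maximal $(2\ell+1)$-separated set in $H$. Every vertex of $H$ is within $H$-distance $2\ell+1$ of $Z$. For $j=2\ell+1,2\ell,\dots,\ell+1$ in turn, color the vertices at $H$-distance $j$ from $Z$ greedily from their lists, in order of their labels. This succeeds because each such vertex has a neighbor at distance $j-1$ that is still uncolored.

What remains are the balls $K_z=\Ball_H(z,\ell)$ for $z\in Z$. They are pairwise disjoint, with no edges between them. Remove from each list the colors already used on neighbors. Each $v\in K_z$ retains at least $\deg_{K_z}(v)$ colors, and retains more if $v\in T$ or $\deg_G(v)<d$. If $z$ is $\ell$-rigid in $H$, then $K_z$ meets $T$ by \ref{A2}. If it is not, then $K_z$ is not a Gallai tree or contains a vertex of degree less than $d$ in $G$. In every case Fact~\ref{fact:list} colors $K_z$.

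Finally, erase the dummy color, which occurs only on $T$. All choices can be made by \ref{L1} and \ref{L2}, so $c$ is local.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
Put $p=8rk$, so that $\ell=3p$. Among the free vertices that are $r$-rigid in $G$, let $A$ be a maximal set that is $2r$-separated in $G$. Let $F=G-N[A]$.

\medskip\noindent\textbf{Step 1: walking away from $A$.}
Let $a\in A$ and $\dist_G(a,y)=j$ with $2\le j\le r$. By Lemma~\ref{lem:outward}, applied in $G$, there is a path $y=y_j,y_{j+1},\dots,y_r$ with $\dist_G(a,y_i)=i$. Its vertices are at distance greater than $r$ from every other member of $A$. In particular, the path lies in $F$.

It follows that
\begin{equation}\label{eq:site}
\parbox{0.82\textwidth}{every $y\in F$ is within $F$-distance $r$ of a free vertex $b$ with $N[b]\subseteq F$.}
\end{equation}
To see this, use such a path, if necessary, to move from $y$ in at most $h+1$ steps to a vertex whose distance from $A$ in $G$ is at least $h+3$. Then move in at most $h$ steps to a free vertex $b$. The second stretch stays at distance at least $3$ from $A$, so it lies in $F$ and $N[b]\subseteq F$. The total length is at most $2h+1\le r$.

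\medskip\noindent\textbf{Step 2: rigid vertices lie in large components.}
We claim that if $u$ is $p$-rigid in $F$, then some vertex is at $F$-distance exactly $p$ from $u$.

Suppose not. Then the component $K$ of $u$ in $F$ equals $\Ball_F(u,p)$, so it is a Gallai tree whose vertices have degree $d$ in $G$. Let $m$ be the number of $a\in A$ that are at distance $2$ in $G$ from some vertex of $K$. Every edge leaving $K$ ends in $N(a)$ for one of these $a$. By Lemma~\ref{lem:boundary},
\[
|K|/4\ \le\ m\,d(d-1),
\]
and in particular $m\ge1$. On the other hand, Step~1 gives for each such $a$ a path of $r-1$ vertices in $K\cap\Ball_G(a,r)$. These paths are disjoint, because $A$ is $2r$-separated. So $|K|\ge m(r-1)>4m\,d(d-1)$, a contradiction.

\medskip\noindent\textbf{Step 3: the sets $B_i$.}
Among the vertices that are $p$-rigid in $F$, let $U$ be a maximal set that is $2p$-separated in $F$. For each $u\in U$, use Step~2 to choose a shortest path $u=w_0,w_1,\dots,w_p$ in $F$. For $1\le i\le k-1$, let $b_i(u)$ be a vertex given by \eqref{eq:site} for $y=w_{8r(i-1)}$. Set $B_i=\{b_i(u):u\in U\}$. These sets are local by \ref{L1} and \ref{L2}.

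We have $\dist_F(u,b_i(u))\le8r(k-2)+r=p-15r$. So $\Ball_F(b_i(u),3r)$ is contained in $\Ball_F(u,p)$. Two vertices chosen for the same $u$ are at $F$-distance at least $8r-2r=6r$. Two vertices chosen for different members of $U$ are at $F$-distance greater than $2p-2(p-15r)=30r$. Thus the sets $B_i$ are pairwise disjoint, and their union $B$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item\label{Ba} each $b\in B$ is free, and $N[b]\subseteq F$;
\item\label{Bb} each $b\in B$ is $3r$-rigid in $F$;
\item\label{Bc} distinct members of $B$ are at $F$-distance at least $6r$.
\end{enumerate}

\medskip\noindent\textbf{Step 4: each $(A,B_i)$ is admissible.}
Condition \ref{A1} holds by the choice of $A$ and because $B_i\subseteq F$. For \ref{A2}, a vertex that is $\ell$-rigid in $F$ is also $p$-rigid in $F$. By the maximality of $U$, it is within $F$-distance $2p$ of $U$, and so within $F$-distance $3p=\ell$ of $B_i$.

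\medskip\noindent\textbf{Step 5: $(B,A)$ is admissible.}
A path of length at most $3$ in $G$ between two members of $B$ would lie in $N[B]\subseteq F$, contrary to \ref{Bc}. Together with \ref{Ba}, this gives \ref{A1}.

For \ref{A2}, let $H=G-N[B]$, and note that $N[A]\subseteq H$ by \ref{Ba}. Suppose, for a contradiction, that $v$ is $\ell$-rigid in $H$ and that $\Ball_H(v,\ell)$ misses $A$. Then
\begin{equation}\label{eq:miss}
\Ball_H(v,\ell-1)\cap N[A]=\varnothing ,
\end{equation}
and in particular $v\in F$.

We first find a vertex $x\in F\cap H$ with
\begin{equation}\label{eq:far}
\dist_H(v,x)\le3r\qquad\text{and}\qquad\dist_F(x,B)\ge3r .
\end{equation}
If $\dist_F(v,B)\ge3r$, take $x=v$. Otherwise $\dist_F(v,b)=j$ for some $b\in B$ and some $2\le j<3r$. We build a path $v=x_j,x_{j+1},\dots,x_{3r}$ in $F\cap H$ with $\dist_F(b,x_i)=i$. Suppose that it has been built up to $x_i$, where $i<3r$. By \eqref{eq:miss}, $x_i$ has no neighbor in $N[A]$, so $N(x_i)\subseteq F$. By \ref{Bb} and Lemma~\ref{lem:outward}, it has a neighbor $x_{i+1}$ at $F$-distance $i+1$ from $b$. By \ref{Bc}, this neighbor is at $F$-distance at least $3r$ from every other member of $B$. Hence $x_{i+1}\in H$, and the construction continues. Now $x=x_{3r}$ satisfies \eqref{eq:far}.

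Next, we show by induction on $i\le3r-2$ that $\Ball_G(x,i)\subseteq F\cap H$. This holds for $i=0$. Let $\dist_G(x,y)=i\ge1$, and take a shortest path from $x$ to $y$ in $G$. By the inductive hypothesis, all of its vertices before $y$ lie in $F\cap H$. If $y\in N[A]$, then $y\in H$ and $\dist_H(v,y)\le6r\le\ell-1$, contrary to \eqref{eq:miss}. So $y\in F$ and $\dist_F(x,y)=i$. By \eqref{eq:far}, $\dist_F(y,B)\ge3r-i\ge2$, and so $y\in H$.

Consequently $\Ball_G(x,3r-2)$ misses $A$ and is contained in $\Ball_H(v,\ell)$. Let $z$ be a free vertex within distance $h$ of $x$ in $G$. Since $h+2r\le3r-2$,
\[
\Ball_G(z,2r)\ \subseteq\ \Ball_G(x,3r-2)\ \subseteq\ \Ball_H(v,\ell).
\]
The last ball is a Gallai tree whose vertices have degree $d$ in $G$. So $z$ is a free vertex, is $r$-rigid in $G$, and is at distance greater than $2r$ from $A$. This contradicts the maximality of $A$.
\end{proof}

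\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an $R$-labeling and sets $A,B_1,\dots,B_{k-1}$ as in Proposition~\ref{prop:sets}. Apply Proposition~\ref{prop:palette} to $(A,B_i)$ to obtain $c_i$ for $1\le i\le k-1$, and to $(B,A)$ to obtain $c_k$. Define
\[
c(v)=\{(i,\alpha)\in[k]\times[d]\ :\ \alpha\in c_i(v)\}.
\]
There are $dk$ colors, and adjacent vertices receive disjoint sets. We count the colors at each vertex.
\begin{itemize}
\item A vertex outside $A\cup B$ receives a color from each of the $k$ palettes.
\item A vertex of $A$ receives two colors from each of the first $k-1$ palettes, and $2(k-1)\ge k$ because $k\ge2$.
\item A vertex of $B_i$ receives two colors from the last palette, and one from each of the $k-2$ palettes $j\notin\{i,k\}$.
\end{itemize}
Keeping the first $k$ colors at each vertex gives a local $(dk:k)$-coloring. Both parts of the theorem now follow from Section~\ref{sec:local}.
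\end{proof}

For the lower bound, let $\Free(\mathbb N^\Gamma)$ denote the free part of the shift action of a countable group $\Gamma$ on $\mathbb N^\Gamma$.

\begin{fact}[Marks {\cite[Theorem~1.6]{Marks}}]\label{fact:marks}
Let $\Gamma$ and $\Delta$ be countable groups, and let $X\subseteq\Free(\mathbb N^{\Gamma*\Delta})$ be Borel. Then there is a $\Gamma$-equivariant Borel map from $\Free(\mathbb N^\Gamma)$ to $\Free(\mathbb N^{\Gamma*\Delta})$ with range contained in $X$, or a $\Delta$-equivariant Borel map from $\Free(\mathbb N^\Delta)$ to $\Free(\mathbb N^{\Gamma*\Delta})$ with range disjoint from $X$.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\Gamma_0=\mathbb Z/\omega\mathbb Z$ and $\Gamma_{j+1}=\Gamma_j*(\mathbb Z/2\mathbb Z)$. Let $G_j$ be the graph on $\Free(\mathbb N^{\Gamma_j})$ that joins $x$ to $\gamma\cdot x$ whenever $\gamma$ is a non-identity element of one of the cyclic factors. Its blocks are the orbits of the factors. So $G_j$ is regular of degree $\omega-1+j$, has clique number $\omega$, and is a forest if $\omega=2$.

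We show by induction that $\chi_B^k(G_j)\ge k\omega+j$. The graph $G_0$ contains $K_\omega$, which needs $k\omega$ colors. Now let $c$ be a Borel $(m:k)$-coloring of $G_{j+1}$, and let $X=\{x:m\notin c(x)\}$. Apply Fact~\ref{fact:marks} with $\Gamma=\Gamma_j$ and $\Delta=\mathbb Z/2\mathbb Z$. The second alternative is impossible: the range of a $\Delta$-equivariant map contains an edge, while the complement of $X$ is independent. So there is a $\Gamma_j$-equivariant Borel map $f$ with range in $X$. This map is a homomorphism from $G_j$ to $G_{j+1}$, and $c\circ f$ is a Borel $(m-1:k)$-coloring of $G_j$. Hence $m-1\ge k\omega+j$. Taking $G=G_{d+1-\omega}$ completes the proof.
\end{proof}

\end{document}
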